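\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Loc}{Loc}
\numberwithin{equation}{section}

\begin{document}

\title{Localization and the real roots of random orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

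\begin{abstract}
Let $p_0,p_1,\dots$ be the orthonormal polynomials of a measure on the real line, and let
$$P_n(x)=\sum_{k=0}^n\xi_kp_k(x)$$
have independent coefficients of mean zero and variance one. For large classes of weights, the expected proportion of real roots of $P_n$ is known to tend to $1/\sqrt3$. We prove that there is a second universal law. If the recurrence coefficients are bounded, the off-diagonal ones also from below, and the eigenvectors of the truncated Jacobi matrix are localized, then the proportion tends to $1$. Under a condition on the Lyapunov exponent and the discriminant, the same holds for every choice of signs $\xi_k=\pm1$. We deduce phase transitions from $1/\sqrt3$ to $1$ for random recurrence coefficients of size $k^{-\gamma}$, at $\gamma=1/2$, and for the almost Mathieu operator with almost any frequency, at the critical coupling. In particular, the $1/\sqrt3$ law fails for some regular measures in the Nevai class. For almost Mathieu operators with supercritical coupling and sufficiently Liouville frequency, the proportion has no limit.
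\end{abstract}
\maketitle

\section{Introduction and main results}

A polynomial of degree $n$ with independent standard Gaussian or $\pm1$ coefficients has about $\frac2\pi\log n$ real roots, by the theorems of Kac \cite{Kac} and Erd\H os--Offord \cite{EO}. The answer changes completely when the monomials are replaced by polynomials orthogonal on the real line.

Let $\mu$ be a probability measure on $\R$ with infinite support and finite moments, and let $p_0,p_1,\dots$ be its orthonormal polynomials, with positive leading coefficients. Put
$$P_n(x)=\xi_0p_0(x)+\xi_1p_1(x)+\dots+\xi_np_n(x),$$
and let $N_n$ be the number of real roots of $P_n$, with $N_n=0$ if $P_n\equiv0$. Unless we say otherwise, \emph{the $\xi_k$ are independent real random variables with mean $0$ and variance $1$, and their squares are uniformly integrable.} This covers identically distributed coefficients, and also coefficients with uniformly bounded $(2+\ep_0)$-moments. The law
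\begin{equation}\label{eq:law}
\lim_{n\to\infty}\frac{\E N_n}{n}=\frac1{\sqrt3}
\end{equation}
has been proved in the following settings.
\begin{itemize}
\item For Gaussian coefficients, it is due to Das \cite{Das} for Legendre polynomials. Lubinsky--Pritsker--Xie proved it for compactly supported measures that are regular in the sense of Stahl and Totik and whose densities satisfy mild local conditions \cite{LPX1}, and for exponential weights \cite{LPX2}.
\item For general coefficients, it is due to Do--Nguyen--Vu \cite{DNV} for a class of compactly supported weights, and to Do--Lubinsky--Nguyen--Nguyen--Pritsker \cite{DLNNP} for exponential weights.
\end{itemize}

The constant in \eqref{eq:law} depends neither on the weight nor on the coefficients. It is therefore natural to ask whether the law holds for every measure, or at least for every regular one, and if not, what takes its place. We show that it can fail, and that the proportion of real roots detects Anderson localization.

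Write the three-term recurrence as
\begin{equation}\label{eq:rec}
xp_k=a_kp_{k+1}+b_kp_k+a_{k-1}p_{k-1},\qquad p_{-1}=0,\quad p_0=1 .
\end{equation}
Let $J_n$ be the symmetric tridiagonal matrix with diagonal $b_0,\dots,b_n$ and off-diagonal $a_0,\dots,a_{n-1}$. Its eigenvalues $x_0<\dots<x_n$ are the zeros of $p_{n+1}$, and we call them the \emph{nodes}. Let $v_0,\dots,v_n$ be the corresponding unit eigenvectors. We usually assume that, for some $M\ge1$,
\begin{equation}\label{eq:bdd}
M^{-1}\le a_k\le M,\qquad |b_k|\le M\qquad(k\ge0).
\end{equation}
By Favard's theorem, any such sequences come from a unique measure $\mu$.

Our first result says that each localized eigenvector accounts for one real root. It assumes no rate of decay and no separation of the nodes.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:bdd}. There is $c=c(M)>0$ with the following property. Let $\Loc_n(\ep)$ be the number of eigenvectors $v_j$ whose $\ell^2$-norm outside some interval of at most $c\log n$ indices is at most $\ep$. For every $\tau>0$ there is $\ep>0$ such that, for all large $n$,
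$$\E N_n\ge \Loc_n(\ep)-\tau n .$$
In particular, if $\Loc_n(\ep)/n\to1$ for every $\ep>0$, then $\E N_n/n\to1$.
\end{theorem}

Since $N_n\le n$, the last conclusion means that $N_n/n\to1$ in probability. When the recurrence coefficients are themselves random, we fix them first, and $\E N_n$ denotes the expectation over the $\xi_k$ alone.

\begin{corollary}[Anderson model]\label{cor:anderson}
Let $a_k=1$, and let the $b_k$ be independent copies of a bounded, non-constant random variable. Then $\E N_n/n\to1$ for almost every sequence $(b_k)$.
\end{corollary}

When the localization is exponential, the coefficients need not be random at all. Suppose that the normalized zero counting measures of the $p_n$ converge weakly to a measure $\nu$, and that $(a_0\cdots a_{n-1})^{1/n}\to A$. The \emph{Lyapunov exponent} is then
\begin{equation}\label{eq:L}
L(z)=\int\log|z-y|\,d\nu(y)-\log A .
\end{equation}
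Let $N_n^{\min}$ be the least number of real roots among the $2^{n+1}$ polynomials $\pm p_0\pm\dots\pm p_n$.

\begin{theorem}\label{thm:signs}
Assume \eqref{eq:bdd}, that $\nu$ and $A$ exist, and that $L>0$ holds $\nu$-almost everywhere. Suppose that, as $n\to\infty$ along a set $\mathcal N$ of integers,
\begin{equation}\label{eq:disc}
I_n:=\frac1{n^2}\sum_{i\ne j}\log|x_i-x_j|\longrightarrow I(\nu):=\iint\log|x-y|\,d\nu(x)\,d\nu(y).
\end{equation}
Let $\xi_{k,n}$ be any real numbers such that, for some $m_n=o(n)$,
\begin{equation}\label{eq:size}
\max_{k\le n}|\xi_{k,n}|\le e^{o(n)},\qquad \max_{n-m_n\le k\le n}|\xi_{k,n}|\ge e^{-o(n)} .
\end{equation}
Then $\sum_{k\le n}\xi_{k,n}p_k$ has $n-o(n)$ simple real roots for $n\in\mathcal N$. In particular, $N_n^{\min}/n\to1$ and $\E N_n/n\to1$ along $\mathcal N$.
\end{theorem}

One always has $\limsup I_n\le I(\nu)$. Thus \eqref{eq:disc} asks that the discriminant of $p_{n+1}$ be asymptotically as large as $\nu$ permits.

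\begin{corollary}\label{cor:signs}
In the setting of Corollary \ref{cor:anderson}, suppose that $b_0$ has a bounded density. Then $N_n^{\min}/n\to1$ in probability.
\end{corollary}

Next we locate the passage from one law to the other in two standard families.

\begin{theorem}[Decaying randomness]\label{thm:decay}
Let $a_k=1$ and $b_k=(k+1)^{-\gamma}\omega_k$, where the $\omega_k$ are independent and uniform on $[-1,1]$. For almost every $(\omega_k)$,
$$\lim_{n\to\infty}\frac{\E N_n}n=\begin{cases}1/\sqrt3,&\gamma>1/2,\\ 1,&0<\gamma<1/2.\end{cases}$$
\end{theorem}

For every $\gamma>0$ these measures lie in the Nevai class. So they are regular, their essential support is $[-2,2]$, and $\nu$ is the arcsine law; see \cite{Simon}. Hence regularity does not imply \eqref{eq:law}, even for Gaussian coefficients. The limiting distribution of all the complex roots of $P_n$ is the arcsine law in both phases, by Lemma \ref{lm:potential}.

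For irrational $\alpha$ with continued fraction denominators $q_k$, put $\beta(\alpha)=\limsup_k q_k^{-1}\log q_{k+1}$. We have $\beta(\alpha)=0$ for almost every $\alpha$, and $\beta(\alpha)=\infty$ on a dense $G_\delta$ set.

\begin{theorem}[Almost Mathieu operator]\label{thm:amo}
Let $a_k=1$ and $b_k=2\lambda\cos2\pi(\theta+k\alpha)$, where $\alpha$ is irrational and $\theta\in[0,1)$.
\begin{enumerate}
\item[(a)] If $0<\lambda<1$, then $\E N_n/n\to1/\sqrt3$ for almost every $\theta$.
\item[(b)] If $\lambda>1$ and $\beta(\alpha)=0$, then $\E N_n/n$ and $N_n^{\min}/n$ tend to $1$ in measure, as functions of $\theta$.
\item[(c)] If $1<\lambda<e^{\beta(\alpha)}$, then for almost every $\theta$ both $1/\sqrt3$ and $1$ are limit points of $\E N_n/n$.
\end{enumerate}
\end{theorem}

In these three cases the two-sided operator has, for almost every $\theta$, absolutely continuous, pure point and singular continuous spectrum respectively \cite{AD,AYZ}. Part (c) also shows that \eqref{eq:disc} cannot be dropped from Theorem \ref{thm:signs}.

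Our method is not confined to compact support, and the second law occurs in a classical family.

\begin{theorem}[Charlier polynomials]\label{thm:charlier}
Let $\mu$ be a Poisson distribution, and let the $\xi_k$ be identically distributed without atoms. Then $\E N_n/n\to1$.
\end{theorem}

\begin{remark}
We do not treat the critical cases $\gamma=1/2$ and $\lambda=1$. When $0<\beta(\alpha)\le\log\lambda$, our proof gives only $\limsup\E N_n/n=1$ for almost every $\theta$.
\end{remark}

\section{The method of proof: isolated nodes and sine intervals}\label{sec:method}

Each of the two laws comes from a local criterion. Write $\bp(x)=(p_0(x),\dots,p_n(x))$ and $\xi=(\xi_0,\dots,\xi_n)$, and let $e_0,\dots,e_n$ be the standard basis. The recurrence says that $(x-J_n)\bp(x)=a_np_{n+1}(x)e_n$. Let $y_j=v_j(n)\neq0$ be the last entry of $v_j$, so that $\sum_jy_j^2=1$. If $x$ is not a node, then
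\begin{equation}\label{eq:partial}
\frac{P_n(x)}{a_np_{n+1}(x)}=\ip{\xi}{(x-J_n)^{-1}e_n}=\sum_{j=0}^n\frac{y_j\ip{\xi}{v_j}}{x-x_j}.
\end{equation}

\begin{definition}\label{def:isolated}
Let $0<\ep<1$. The node $x_j$ is \emph{$\ep$-isolated} if there is $\eta>0$ such that
\begin{equation}\label{eq:isolated}
\sum_{i:\,0<|x_i-x_j|\le\eta}y_i^2\le\ep^2y_j^2
\qquad\text{and}\qquad
\sum_{i:\,|x_i-x_j|>\eta}\frac{y_i^2}{(x_i-x_j)^2}\ge\frac{y_j^2}{\ep^2\eta^2}.
\end{equation}
\end{definition}

Thus the pole at $x_j$ outweighs the other poles within distance $\eta$, but at that distance it is negligible compared with the far poles. Other nodes may lie arbitrarily close to an isolated one. If $D=x_n-x_0$, then a simple sufficient condition for \eqref{eq:isolated} is
\begin{equation}\label{eq:simple}
\min_{i\ne j}|x_i-x_j|>\eta\qquad\text{and}\qquad|y_j|\le\ep\eta/(2D).
\end{equation}

\begin{theorem}\label{thm:isolated}
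Assume either \eqref{eq:bdd}, or that the $\xi_k$ are identically distributed without atoms. For every $\tau>0$ there is $\ep>0$ such that, for all large $n$,
$$\E N_n\ge\#\{j: x_j\text{ is $\ep$-isolated}\}-\tau n .$$
\end{theorem}

For the second criterion, let $K_n(z,z')=\sum_{k\le n}p_k(z)p_k(z')$ and $\sinc u=\sin(\pi u)/(\pi u)$.

\begin{definition}
Let $x$ and $s\ne0$ be real. The open interval with endpoints $x$ and $x+s$ is a \emph{$\delta$-sine interval} for the degree $n$ if
\begin{enumerate}
\item[(S1)] $\bigl|K_n(x+su,x+su')/K_n(x,x)-\sinc(u-u')\bigr|\le\delta$ for all complex $|u|,|u'|\le1/\delta$;
\item[(S2)] $p_k(x+su)^2\le\delta K_n(x,x)$ for all $k\le n$ and all real $|u|\le1/\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:sine}
Suppose that for every $\delta>0$ and all large $n\in\mathcal N$ there are at least $(1-\delta)n$ disjoint $\delta$-sine intervals. Then $\E N_n/n\to1/\sqrt3$ along $\mathcal N$.
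\end{lemma}

The intervals may have any lengths. In Theorem \ref{thm:amo}(c) they lie inside the very thin bands of a periodic approximant.

\section{Proof ideas and our contributions}

The universality method of \cite{DNV,DLNNP} compares $P_n$ with its Gaussian version, and it requires that no entry of $\bp(x)$ dominate. In the localized regime this fails, and $P_n(x)$ need not be close to Gaussian. We construct the real roots directly instead.

Near an isolated node, the function \eqref{eq:partial} is approximately one pole plus a constant, so it should have a real zero. The difficulty is that many weaker poles may lie in the same window. We show that the windows of isolated nodes are far apart unless their sizes are very different. A count of the branching points of a dyadic tree then shows that the average window contains at most three clusters of nodes. Anti-concentration keeps the root away from these clusters. As in \cite{DLNNP}, anti-concentration comes from the three-term recurrence, although we need only a weak form of it.

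To show that a localized eigenvector has an isolated node, we use variation of constants. The relevant estimate is a product of the norms of two solutions, as in the work of Jitomirskaya--Last \cite{JL}. Theorem \ref{thm:signs} has a separate proof by potential theory. For the almost Mathieu operator we verify its hypothesis by applying Herman's subharmonicity argument \cite{Herman} to the discriminant. Resultants were used earlier, in a different way, to separate quasi-periodic eigenvalues \cite{GoSc}.

The proofs of the $1/\sqrt3$ statements are closer to existing methods. They rest on local convergence to a Gaussian entire function, as in \cite{IKM}. In the absolutely continuous cases the kernel asymptotics are quoted from \cite{ALS,ELS,Totik1,Totik2}.

We know of two related phenomena. Schehr--Majumdar \cite{SM} found that the roots of Gaussian polynomials in the monomial basis condense on the real line when the variances decay fast enough. Goldsheid--Sodin \cite{GS} proved that the eigenvalues of the non-Hermitian Anderson model stay real where the Lyapunov exponent exceeds the asymmetry parameter. Neither result concerns random orthogonal polynomials.

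\textbf{Organization.} Sections \ref{sec:anti} and \ref{sec:root} prove Theorem \ref{thm:isolated}. Section \ref{sec:loc} deduces Theorem \ref{thm:main}, Corollary \ref{cor:anderson} and Theorem \ref{thm:charlier}. Section \ref{sec:signs} proves Theorem \ref{thm:signs} and Corollary \ref{cor:signs}, and Section \ref{sec:sine} proves Lemma \ref{lm:sine}. The two phase transitions are established in Sections \ref{sec:decay} and \ref{sec:amo}.

\textbf{Notations.} For a vector $u$, $\|u\|$ is its $\ell^2$-norm and $\|u\|_I$ is the norm of its restriction to a set $I$ of indices. The concentration function of a random variable is $Q(X,\delta)=\sup_{t}\P(|X-t|\le\delta)$. The letter $\Lambda\ge2$ denotes a constant that depends only on $M$ and may change from one use to the next. We use without further comment the basic facts on ergodic operators in \cite[Chapter 9]{CFKS}: the existence of $\nu$, the Thouless formula \eqref{eq:L}, Kotani's theorem, and the positivity of $L$ for the Anderson model.

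\section{Partial proof of Theorem \ref{thm:isolated}: Anti-concentration}\label{sec:anti}

There is $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:nondeg}
Q(\xi_k,\kappa)\le1-\kappa\qquad\text{for all }k .
\end{equation}
Otherwise some sequence of the $\xi_k$ would converge in distribution to a constant, and uniform integrability would force their variances to tend to $0$.

The Kolmogorov--Rogozin inequality \cite{Esseen} states that, for independent $X_k$ and $0\le\delta_k\le\delta$,
$$Q\Bigl(\sum X_k,\delta\Bigr)\le C\delta\Bigl(\sum\delta_k^2\bigl(1-Q(X_k,\delta_k)\bigr)\Bigr)^{-1/2}.$$
With $X_k=u(k)\xi_k$ and $\delta_k=\kappa\min(|u(k)|,\delta)$, it gives
\begin{equation}\label{eq:KR}
Q(\ip\xi u,\delta)\le C_\kappa\Bigl(\sum_k\min\bigl(1,u(k)^2/\delta^2\bigr)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}\label{lm:anti}
There is a function $\Omega$, with $\Omega(\delta)\to0$ as $\delta\to0$, such that $Q(\ip\xi u,\delta)\le\Omega(\delta)$ for $0<\delta<1$ and every unit vector $u\in\R^{n+1}$, in each of the following cases.
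\begin{enumerate}
\item[(a)] The $\xi_k$ are identically distributed without atoms.
\item[(b)] Condition \eqref{eq:bdd} holds, $n\ge1/\delta$, and for some $x\in[-3M,3M]$ the entries $0,\dots,n-1$ of $(J_n-x)u$ have modulus at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all entries of $u$ have modulus at most $\sqrt\delta$, then the sum in \eqref{eq:KR} is at least $1/\delta$, and we are done. So assume that some entry is larger. In case (a), conditioning on the other coefficients gives the bound $Q(\xi_0,\sqrt\delta)$, which tends to $0$.

In case (b), let $\rho_k=\max(|u(k)|,|u(k+1)|)$ for $0\le k<n$, and choose $k_0$ with $\rho_{k_0}>\sqrt\delta$. The approximate recurrence gives $\rho_{k\pm1}\le\Lambda(\rho_k+\delta)$. Let $m$ be the largest integer with $(2\Lambda)^m\delta\le\sqrt\delta$. If $\rho_k\le\delta$ for some $k$ with $|k-k_0|\le m$, then $\rho_{k_0}\le(2\Lambda)^m\delta$, a contradiction. Since $n\ge m$, at least $m/2$ entries of $u$ have modulus greater than $\delta$. Now \eqref{eq:KR} gives a bound $O(m^{-1/2})$, and $m\to\infty$ as $\delta\to0$.
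\end{proof}

\section{Final piece of the proof of Theorem \ref{thm:isolated}: One root for each node}\label{sec:root}

We choose three parameters in turn. Take $T>1$ with $2T^{-2}+\Omega(1/T)\le\tau/4$, and put $H=T^2+1$. Take $\delta<1/(4T)$ with $3\Omega(4\delta T)\le\tau/4$. Finally, take $\ep$ so small that
\begin{equation}\label{eq:params}
\ep<\frac{\delta}{8H^2},\qquad \frac{27H^5T^2\ep^2}{\delta^5}\le\frac\tau4,
\end{equation}
and also $12M\ep\le\delta$ if we are assuming \eqref{eq:bdd}. Let $\mathcal I$ be the set of indices of $\ep$-isolated nodes.

\subsection{Step 1: Linearization}
Fix $j\in\mathcal I$, let $\eta=\eta_j$ be as in \eqref{eq:isolated}, and write $d_i=x_i-x_j$. Define $r=r_j>0$ by requiring that
$$h=r\sum_{|d_i|>\eta}\frac{y_i}{y_jd_i}\,v_i$$
be a unit vector. Then $h\perp v_j$, and $r\le\ep\eta$ by the second condition in \eqref{eq:isolated}. We use the coordinate $t$ given by $x=x_j+rt$, and we call the numbers $d_i/r$ the rescaled nodes. Away from them, put
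$$U(t)=v_j+\sum_{i\ne j}\frac{y_i}{y_j}\,\frac{rt}{rt-d_i}\,v_i .$$
By \eqref{eq:partial}, $\ip\xi{U(t)}$ is a nonzero multiple of $P_n(x_j+rt)$.

Suppose that $|t|\le H$ and that $t$ is at distance at least $\delta$ from the rescaled nodes. If $|d_i|>\eta$, then $|rt/d_i|\le H\ep\le1/2$. So these terms add up to $-th$, with an error of norm at most $2H^2\ep$. By the first condition in \eqref{eq:isolated}, the terms with $0<|d_i|\le\eta$ have total norm at most $H\ep/\delta$. Therefore
\begin{equation}\label{eq:linear}
\|U(t)-(v_j-th)\|\le3H^2\ep/\delta .
\end{equation}

For large $n$, Lemma \ref{lm:anti} applies at the scales $1/T$ and $4\delta T$ to every unit vector in the span of $v_j$ and $h$. Only case (b) needs checking. We have $(J_n-x_j)v_j=0$ and
$$(J_n-x_j)h=\frac r{y_j}\,e_n-\frac r{y_j}\sum_{|d_i|\le\eta}y_iv_i .$$
The last term has norm at most $2r\le2\ep\eta$. This is at most $12M\ep\le\delta$, because the nodes lie in $[-3M,3M]$ and some $|d_i|$ exceeds $\eta$.

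\subsection{Step 2: Packing}
Let $i\ne j$ belong to $\mathcal I$, with $|y_i|\le|y_j|$, say. The first condition in \eqref{eq:isolated} for the node $x_i$ forces $|x_i-x_j|>\eta_i\ge r_i/\ep$. Hence
\begin{equation}\label{eq:sep}
|x_i-x_j|>\ep^{-1}\min(r_i,r_j)\qquad(i\ne j\text{ in }\mathcal I).
\end{equation}

For $j\in\mathcal I$, let $S_j$ be a maximal $\delta$-separated subset of the rescaled nodes in $[-H,H]$.

\begin{lemma}\label{lm:packing}
We have $\sum_{j\in\mathcal I}|S_j|\le3(n+1)$.
\end{lemma}

\begin{proof}
Translate the line so that all nodes are positive. Call a half-open dyadic interval \emph{branching} if both of its halves contain nodes. There are exactly $n$ branching intervals.

Let $x<x'$ be consecutive points of $x_j+r_jS_j$. The smallest dyadic interval containing both is branching, has length at least $\delta r_j$, and has its midpoint in $(x,x']$. This gives $|S_j|-1$ distinct branching intervals with midpoints within $Hr_j$ of $x_j$. The midpoints of two distinct dyadic intervals differ by at least half of the smaller length, so at most one of these intervals is longer than $4Hr_j$. Assign the others to $j$.

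Suppose that one interval is assigned to both $i$ and $j$, where $r_i\le r_j$. Then $\delta r_j\le4Hr_i$, and so
$$|x_i-x_j|\le2Hr_j\le8H^2r_i/\delta .$$
This contradicts \eqref{eq:sep} and \eqref{eq:params}. Hence $\sum_j(|S_j|-2)\le n$.
\end{proof}

\subsection{Step 3: A sign change}
Fix $j\in\mathcal I$, and put $X=\ip\xi{v_j}$ and $Y=\ip\xi h$. Consider the following three events.
\begin{enumerate}
\item $|X|\le T$ and $1/T\le|Y|\le T$. This fails with probability at most $\tau/4$.
\item $|X-sY|>4\delta T$ for all $s\in S_j$. Since $\|v_j-sh\|\ge1$, this fails with probability at most $|S_j|\,\Omega(4\delta T)$.
\item $|\ip\xi{U(t)}-(X-tY)|<\delta/T$ for every $t\in\delta\Z\cap[-H,H]$ at distance at least $\delta$ from the rescaled nodes. There are at most $3H/\delta$ such points. By \eqref{eq:linear}, Chebyshev's inequality and \eqref{eq:params}, this fails with probability at most $\tau/4$.
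\end{enumerate}
Suppose that all three hold, and let $t_*=X/Y$. Then $|t_*|\le T^2$, and $t_*$ is at distance more than $4\delta$ from $S_j$. By the maximality of $S_j$, it is at distance more than $3\delta$ from every rescaled node. So the interval $[t_*-2\delta,t_*+2\delta]$ lies in $[-H,H]$ and stays at distance at least $\delta$ from the rescaled nodes.

Choose points $t_-\in[t_*-2\delta,t_*-\delta]$ and $t_+\in[t_*+\delta,t_*+2\delta]$ of $\delta\Z$. The numbers $X-t_\pm Y$ have opposite signs and modulus at least $\delta/T$. By (3), $\ip\xi{U(t)}$ changes sign between $t_-$ and $t_+$, where it is continuous. Thus $P_n\not\equiv0$, and $P_n$ has a real root $z_j$ with
\begin{equation}\label{eq:rootloc}
|z_j-x_j|\le Hr_j,\qquad \min_i|z_j-x_i|\ge\delta r_j .
\end{equation}

\subsection{Step 4: The roots are distinct}
Suppose that $z_i=z_j$, where $i\neq j$ and $r_i\le r_j$. By \eqref{eq:rootloc}, $\delta r_j\le|z_j-x_i|\le Hr_i$. Hence $|x_i-x_j|\le2Hr_j\le2H^2r_i/\delta$, which contradicts \eqref{eq:sep}. Summing the failure probabilities and using Lemma \ref{lm:packing}, we get
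$$\E N_n\ge|\mathcal I|-\tfrac34\tau(n+1).$$
This proves Theorem \ref{thm:isolated}. \qed

\section{Proof of Theorem \ref{thm:main} and first applications}\label{sec:loc}

Fix $j$, write $\psi=v_j$, and set $\psi(n+1)=0$. By a \emph{second solution} we mean a real sequence $\varphi(0),\dots,\varphi(n+1)$ that satisfies the three-term recurrence with $x=x_j$ for $1\le k\le n$, and whose Wronskian with $\psi$ is
\begin{equation}\label{eq:wronskian}
a_k\bigl(\psi(k)\varphi(k+1)-\psi(k+1)\varphi(k)\bigr)=1\qquad(0\le k\le n).
\end{equation}
The left side does not depend on $k$, so it suffices to check this at one index.

\begin{lemma}\label{lm:lociso}
Let $\ep$ be smaller than a suitable absolute constant. Let $I\subset[0,n]$ be an interval of indices, and let $R$ be the set of indices in $[0,n]$ to the right of $I$. Suppose that $\|\psi\|_{I^c}\le\ep$, and that some second solution satisfies $\|\varphi\|_I\le\ep\Phi$, where $\Phi=\|\varphi\|_R>0$. Then $x_j$ is $30\ep^{1/3}$-isolated.
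\end{lemma}

\begin{proof}
For $f$ supported on $I\cup R$, define
$$(Vf)(k)=\sum_{l<k}\bigl(\varphi(k)\psi(l)-\psi(k)\varphi(l)\bigr)f(l).$$
This solves the recurrence with right side $f$. By \eqref{eq:wronskian} with $k=n$, we have $a_n(Vf)(n+1)=\ip\psi f/y_j$. Viewing $Vf$ as a vector indexed by $[0,n]$, we obtain
\begin{equation}\label{eq:volterra}
(J_n-x_j)Vf=f-\frac{\ip\psi f}{y_j}\,e_n .
\end{equation}
By Cauchy--Schwarz, $\|Vf\|\le3\Phi\|f\|$ if $f$ is supported on $I$, and $\|Vf\|\le2\ep\Phi\|f\|$ if $f$ is supported on $R$.

Let $\psi_I=\psi\mathbf 1_I$, $\sigma=\|\psi_I\|^2\ge1-\ep^2$ and $z=V\psi_I$. The vector $z$ vanishes to the left of $I$, satisfies $\|z\|_I\le2\ep\Phi$, and equals $\sigma\varphi-\ip\varphi{\psi_I}\psi$ on $R$. Therefore
$$\Phi/2\le\|z\|\le2\Phi,\qquad|\ip z\psi|\le4\ep\Phi,\qquad\|Vz\|\le10\ep\Phi^2 .$$
Put $c_0=\ip z\psi/\sigma$ and $z'=V(z-c_0\psi_I)$. Then $|c_0|\le5\ep\Phi$ and $\|z'\|\le20\ep\Phi^2$. Since $z-c_0\psi_I$ is orthogonal to $\psi$, \eqref{eq:volterra} gives
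\begin{equation}\label{eq:two}
(J_n-x_j)z=\psi_I-\frac\sigma{y_j}e_n,\qquad(J_n-x_j)z'=z-c_0\psi_I .
\end{equation}

Take $\eta=\ep^{-1/3}/\Phi$ and $d_i=x_i-x_j$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the spans of the $v_i$ with $0<|d_i|\le\eta$ and with $|d_i|>\eta$, respectively. Both annihilate $\psi$, so $\|\Pi\psi_I\|\le\ep$ and $\|\Pi'\psi_I\|\le\ep$. The second identity in \eqref{eq:two} yields
$$\|\Pi z\|\le\eta\|z'\|+|c_0|\ep\le25\ep^{2/3}\Phi .$$
Consequently $\|\Pi'z\|\ge\|z\|-\|\Pi z\|-|\ip z\psi|\ge\Phi/3$. The first identity in \eqref{eq:two}, paired with $v_i$, reads
$$\sigma\,y_i/y_j=\ip{\psi_I}{v_i}-d_i\ip z{v_i}.$$
It follows that
\begin{align*}
\sigma\Bigl(\sum_{0<|d_i|\le\eta}\frac{y_i^2}{y_j^2}\Bigr)^{1/2}&\le\ep+\eta\|\Pi z\|\le26\ep^{1/3},\\
\sigma\eta\Bigl(\sum_{|d_i|>\eta}\frac{y_i^2}{y_j^2d_i^2}\Bigr)^{1/2}&\ge\eta\|\Pi'z\|-\ep\ge\tfrac14\ep^{-1/3}.
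\end{align*}
These give the two conditions in \eqref{eq:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi=v_j$ satisfy $\|\psi\|_{I^c}\le\ep$, where $|I|=\ell\le c\log n$. Choose $k_0\in I$ with $|\psi(k_0)|\ge(2\ell)^{-1/2}$, and take the second solution with $\varphi(k_0)=0$. Then $|\varphi(k_0+1)|\le M\sqrt{2\ell}$. The recurrence gives $\|\varphi\|_I\le\Lambda^\ell\le\sqrt n$, provided that $c=c(M)$ is small enough.

Summing \eqref{eq:wronskian} over those $k$ with $k,k+1\in R$ gives $|R|-1\le2M\ep\Phi$. So Lemma \ref{lm:lociso} applies whenever $|R|\ge2M\sqrt n+1$. If $R$ is shorter, then at least half of the squared norm of $\psi$ lies on the last $O(\sqrt n)$ indices. Since $\sum_jv_j(k)^2=1$ for each $k$, this happens for only $O(\sqrt n)$ eigenvectors. Hence at least $\Loc_n(\ep)-O(\sqrt n)$ nodes are $30\ep^{1/3}$-isolated, and Theorem \ref{thm:isolated} completes the proof.
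\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anderson}]
Extend $(b_k)$ to an i.i.d.\ sequence indexed by $\Z$. For a finite interval containing $k$ and $l$, sum $|v(k)v(l)|$ over an orthonormal eigenbasis of the restriction of the Jacobi matrix to that interval. Let $\mathcal C(k,l)$ be the supremum of these sums. Macera and Sodin \cite[Theorem 2]{MS} proved that $\mathcal C(0,l)$ almost surely decays exponentially as $|l|\to\infty$. So the mean of the stationary ergodic sequence
$$F_\ell(k)=\min\Bigl(1,\sum_{|l-k|>\ell}\mathcal C(k,l)^2\Bigr)$$
tends to $0$ as $\ell\to\infty$. For $0\le k\le n$ we have
$$\sum_jv_j(k)^2\sum_{|l-k|>\ell}v_j(l)^2\le F_\ell(k).$$
Sum this over $k$. If $2\ell+1\le c\log n$, then each eigenvector not counted in $\Loc_n(\ep)$ contributes at least $\ep^2$. Thus $n+1-\Loc_n(\ep)\le\ep^{-2}\sum_{k=0}^nF_\ell(k)$. By the ergodic theorem, and then letting $\ell\to\infty$, we get $\Loc_n(\ep)/n\to1$ almost surely.
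\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charlier}]
If $\mu$ has mean $t$, then $a_k=\sqrt{t(k+1)}$ and $b_k=k+t$. The infinite Jacobi matrix $J$ is essentially self-adjoint, and its spectrum consists of the simple eigenvalues $0,1,2,\dots$. By Weyl's inequality, $x_j=j+O(\sqrt n)$.

Let $j\le n-n^{2/3}$. For $n-n^{2/3}/2\le k\le n$ we have $b_k-x_j\ge3a_n$. Downward induction from $v_j(n+1)=0$ gives $|v_j(k)|\le|v_j(k-1)|/2$ in this range, so $|y_j|\le2^{-n^{2/3}/3}$. Extending $v_j$ by zeros, we get $\|(J-x_j)v_j\|=a_n|y_j|=o(1)$. So $x_j$ is within $o(1)$ of an integer, and $v_j$ is within $o(1)$ of a corresponding unit eigenvector of $J$. Since the $v_j$ are orthogonal, these integers are distinct. Hence, for any fixed $\ep$, all but $O(n^{2/3})$ nodes satisfy \eqref{eq:simple} with $\eta=1/2$. Apply Theorem \ref{thm:isolated}.
\end{proof}

\section{Proof of Theorem \ref{thm:signs}}\label{sec:signs}

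Random coefficients satisfy \eqref{eq:size} almost surely, with $m_n=\sqrt n$. This follows from Chebyshev's inequality, \eqref{eq:nondeg} and the Borel--Cantelli lemma. So it suffices to treat deterministic coefficients, and in this section $P_n=\sum_k\xi_{k,n}p_k$.

\begin{lemma}\label{lm:potential}
Assume \eqref{eq:bdd}, \eqref{eq:size}, and that $\nu$ and $A$ exist. Then $\frac1n\log|P_n|\to L$ in $L^1_{\rm loc}(\C)$. In particular, the normalized zero counting measures of $P_n$ converge to $\nu$.
\end{lemma}

\begin{proof}
Let $\Delta=[-3M,3M]$. Locally uniformly off $\Delta$, we have $\frac1n\log|p_{n+1}|\to L$. Let $f_n$ be the function in \eqref{eq:partial}. Then $|f_n(z)|\le e^{o(n)}/\dist(z,\Delta)$.

Running the recurrence downward from $e_n$ gives $e_k=\pi_k(J_n)e_n$, where $\pi_k$ is a polynomial with $|\pi_k|\le\Lambda^{n-k}$ on the circle $|z|=4M$. Hence
$$\xi_{k,n}=\frac1{2\pi i}\oint_{|z|=4M}\pi_k(z)f_n(z)\,dz ,$$
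and \eqref{eq:size} shows that the maximum of $|f_n|$ on this circle is at least $e^{-o(n)}$.

The subharmonic functions $\frac1n\log|P_n|$ are therefore locally bounded above, and no subsequence tends locally uniformly to $-\infty$. By \cite[Theorem 4.1.9]{Hormander}, they are precompact in $L^1_{\rm loc}$, and every subharmonic limit $u$ satisfies $\max_{|z|=4M}(u-L)\ge0$. Also $u\le L$ off $\Delta$. Since $L$ is harmonic on the connected set $\C\setminus\Delta$, the maximum principle gives $u=L$ there, and so almost everywhere.
\end{proof}

Let $g_\rho(z)$ be the average of $\log|\cdot|$ over the disc of radius $\rho$ about $z$. It is continuous, and
\begin{equation}\label{eq:smooth}
0\le g_\rho(z)-\log|z|\le\log^+(\rho/|z|).
\end{equation}
Define $L_\rho\ge L$ by using $g_\rho$ in place of $\log|\cdot|$ in \eqref{eq:L}. Write $P_n(z)=c_n\prod_i(z-z_i)$, with at most $n$ factors. For fixed $\rho$, uniformly for $x\in[-3M,3M]$ and $k\le n$,
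\begin{equation}\label{eq:smoothed}
\log|c_n|+\sum_ig_\rho(x-z_i)=nL_\rho(x)+o(n),\qquad\log|p_k(x)|\le kL_\rho(x)+o(n).
\end{equation}
The first relation is Lemma \ref{lm:potential}, averaged over a disc. The second follows from $\log|\cdot|\le g_\rho$ and the definitions of $\nu$ and $A$.

Since $L>0$ holds $\nu$-almost everywhere, $I(\nu)$ is finite. From \eqref{eq:disc} and the identity $\log^+(\rho/|t|)=\log\max(|t|,\rho)-\log|t|$, we get, along $\mathcal N$,
\begin{equation}\label{eq:cluster}
D_n(\rho):=\frac1{n^2}\sum_{i\ne j}\log^+\frac\rho{|x_i-x_j|}\longrightarrow D(\rho):=\iint\log^+\frac\rho{|x-y|}\,d\nu(x)\,d\nu(y).
\end{equation}
Moreover, $D(\rho)\to0$ as $\rho\to0$.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Fix a small $\tau>0$. Choose $L_0>0$ with $\nu(L>L_0)>1-\tau$, put $\delta=\tau^2L_0/2$, and choose $\rho$ with $D(2\rho)<\tau\delta$. Call a node $x_j$ \emph{good} if
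\begin{enumerate}
\item $L_\rho(x_j)>L_0$;
\item at least half of the squared norm of $v_j$ lies on the indices $k\le(1-\tau)n$;
\item $\sum_{i\ne j}\log^+(2\rho/|x_i-x_j|)\le\delta n$.
\end{enumerate}
Let $n\in\mathcal N$ be large. Condition (1) fails for at most $\tau n$ nodes, because $\{L_\rho>L_0\}$ is an open set of $\nu$-measure greater than $1-\tau$. Condition (2) fails for at most $2\tau n+2$ nodes, because $\sum_jv_j(k)^2=1$. Condition (3) fails for at most $\tau n$ nodes, by \eqref{eq:cluster}. So at least $(1-5\tau)n$ nodes are good.

The vector $\bp(x_j)$ is a multiple of $v_j$. For a good node, (2) and \eqref{eq:smoothed} therefore give
$$\log|P_n(x_j)|\le\log\|\bp(x_j)\|+o(n)\le(1-\tau)nL_\rho(x_j)+o(n).$$
Subtract this from the first relation in \eqref{eq:smoothed}, and use \eqref{eq:smooth} and (1). For every good node we obtain
\begin{equation}\label{eq:spike}
\sum_i\log^+\frac\rho{|x_j-z_i|}\ge\frac{\tau L_0n}2 .
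\end{equation}

Assign each root $z_i$ to the nearest good node, breaking ties to the left. Conjugate roots are assigned to the same node. If $z_i$ is assigned to $x_l$ and $x_j$ is another good node, then $|x_j-z_i|\ge|x_j-x_l|/2$. By (3) for the node $x_l$,
$$\sum_{j\ne l,\ x_j\text{ good}}\log^+\frac\rho{|x_j-z_i|}\le\delta n .$$
Summing over the roots gives a total of at most $\delta n^2$. By \eqref{eq:spike}, each good node that receives no root contributes at least $\tau L_0n/2$ to this total. So there are at most $\tau n$ such nodes.

Thus at least $(1-6\tau)n$ nodes receive a root. There are at most $n$ roots, counted with multiplicity, so at least $(1-12\tau)n$ nodes receive exactly one. Such a root is simple and equals its own conjugate. Since $\tau$ is arbitrary, the theorem follows.
\end{proof}

In the applications we verify \eqref{eq:disc} on average.

\begin{lemma}\label{lm:mean}
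Let the recurrence coefficients be random. Suppose that \eqref{eq:bdd} holds and that $\nu$ exists almost surely, with $M$ and $\nu$ non-random and $I(\nu)$ finite. If the mean of $I_n$ is at least $I(\nu)-o(1)$ along $\mathcal N$, then every subsequence of $\mathcal N$ has a further subsequence along which \eqref{eq:disc} holds almost surely.
\end{lemma}

\begin{proof}
The $I_n$ are uniformly bounded above. Truncating the logarithm from below shows that $\limsup I_n\le I(\nu)$ almost surely. Hence $(I_n-I(\nu))^+\to0$ in $L^1$. With the hypothesis, this gives $I_n\to I(\nu)$ in $L^1$ along $\mathcal N$.
\end{proof}

We also need Minami's estimate \cite{Minami}, in the form of \cite[Theorem 2.1]{CGK}. Let $a_k=1$, and let $b_0,\dots,b_n$ be independent, uniformly bounded, and have densities at most $B$. Then the expected number of ordered pairs of distinct nodes in an interval of length $s$ is at most $C(Bns)^2$. Covering the spectrum by $O(1/s)$ overlapping intervals of length $2s$, we get
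\begin{equation}\label{eq:minami}
\E\,\#\{(i,j):i\ne j,\ |x_i-x_j|\le s\}\le CB^2n^2s\qquad(0<s\le1),
\end{equation}
where the expectation is over the $b_k$.

\begin{proof}[Proof of Corollary \ref{cor:signs}]
Integrating \eqref{eq:minami} against $ds/s$ shows that $D_n(\rho)$ has mean $O(\rho)$. The sequence $I_n+D_n(\rho)$ is bounded, and it converges almost surely to a constant that is at least $I(\nu)$. Letting $\rho\to0$, we see that the mean of $I_n$ is at least $I(\nu)-o(1)$. Since $L>0$, Lemma \ref{lm:mean} and Theorem \ref{thm:signs} apply.
\end{proof}

\section{Proof of Lemma \ref{lm:sine} and a consequence}\label{sec:sine}

Let $G$ be the centered Gaussian entire function that is real on $\R$ and has covariance $\sinc(u-u')$ there. Its law is invariant under real translations. Its real zeros are almost surely simple, and by the Kac--Rice formula their intensity is $\frac1\pi\sqrt{\pi^2/3}=1/\sqrt3$.

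The expected zero counting measure of $G$ in $\C$ is $\frac1{2\pi}\,dx\otimes h''(dy)$, where $h(y)=\E\log|G(iy)|$ is convex. Since $G(iy)$ is a centered Gaussian vector in $\R^2$,
$$h(y)=\tfrac12\log\E|G(iy)|^2+O(1)=\tfrac12\log\frac{\sinh2\pi y}{2\pi y}+O(1).$$
So $h$ has asymptotic slopes $\pm\pi$. Hence $G$ has on average one zero with real part in $(0,1)$, and on average $1-1/\sqrt3$ non-real zeros with real part there.

\begin{proof}[Proof of Lemma \ref{lm:sine}]
Take any sequence of $\delta$-sine intervals with $\delta\to0$, and put
$$F(u)=P_n(x+su)/\sqrt{K_n(x,x)} .$$
By (S1), $\E|F(u)|^2$ is locally bounded on $\C$, so these random entire functions are tight. By (S1), (S2) and Lindeberg's theorem, their values at real points converge jointly to those of $G$. So $F\to G$ in distribution, and we may couple them so that the convergence is almost surely locally uniform.

By Hurwitz's theorem, each non-real zero of $G$ is a limit of non-real zeros of $F$. Each simple real zero of $G$ is a limit of real zeros of $F$. Fatou's lemma now gives the following. For each $\tau>0$ and all small $\delta$, every $\delta$-sine interval contains on average at least $1/\sqrt3-\tau$ real roots of $P_n$, and the real parts of at least $1-1/\sqrt3-\tau$ non-real roots. Sum over disjoint intervals. As $P_n$ has at most $n$ roots,
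$$(1-\delta)\Bigl(\frac1{\sqrt3}-\tau\Bigr)\le\frac{\E N_n}n\le1-(1-\delta)\Bigl(1-\frac1{\sqrt3}-\tau\Bigr)$$
for large $n\in\mathcal N$. Let $\delta$ and $\tau$ tend to $0$.
\end{proof}

\begin{lemma}\label{lm:ac}
Let $\mu$ have compact support, and let $w$ be the density of its absolutely continuous part. Suppose that there is a probability density $\varrho$ such that $w(x)K_n(x,x)/n\to\varrho(x)$ for almost every $x$ with $\varrho(x)>0$. Then \eqref{eq:law} holds.
\end{lemma}

\begin{proof}
Eichinger, Luki\'c and Simanek \cite[Theorem 1.2]{ELS} proved that, for almost every $x$ with $w(x)>0$,
$$\frac1{K_n(x,x)}K_n\Bigl(x+\frac u{w(x)K_n(x,x)},\,x+\frac{u'}{w(x)K_n(x,x)}\Bigr)\longrightarrow\sinc(u-u')$$
locally uniformly on $\C^2$. Fix $\delta$. For almost every $x$ with $\varrho(x)>0$, condition (S1) therefore holds for large $n$, with $s=1/(n\varrho(x))$. Applying the same limit in the degrees $k\le n$, we get
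$$K_k(x+su,x+su)=k\varrho(x)/w(x)+o(n),$$
uniformly for $k\le n$ and bounded real $u$. Taking differences in $k$ gives (S2).

By the theorems of Egorov and Lusin, there is a compact set $S$ with $\int_S\varrho>1-\delta/2$ on which $\varrho$ is continuous and positive, and on which (S1) and (S2) hold for all $n\ge n_0$. Cover $S$ from left to right by disjoint intervals $[x,x+1/(n\varrho(x)))$, where each $x$ is the least point of $S$ not yet covered. The part of $S$ in each interval has $\varrho$-mass at most $(1+o(1))/n$. So there are at least $(1-\delta)n$ intervals for large $n$, and Lemma \ref{lm:sine} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

If $\gamma>1/2$, then $\sum b_k^2<\infty$. By the Killip--Simon theorem \cite{KS}, $\log w$ is locally integrable on $(-2,2)$. For a regular measure, Totik \cite{Totik1,Totik2} proved that $w(x)K_n(x,x)/n$ converges to the equilibrium density almost everywhere on any interval where $\log w$ is integrable. So Lemma \ref{lm:ac} applies with $\varrho(x)=1/(\pi\sqrt{4-x^2})$.

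Now let $0<\gamma<1/2$. In the rest of this section, $\P$ and $\E$ refer to the $\omega_k$. Fix a small $\tau>0$, and put $E_\tau=\{x:\tau\le|x|\le2-\tau\}$. Constants may depend on $\tau$ and $\gamma$. Let $\chi_k(x)$ be the characteristic polynomial of the block of $J_n$ on the indices $k+1,\dots,n$. Running the recurrence downward gives
\begin{equation}\label{eq:back}
v_j(k)=\chi_k(x_j)\,y_j .
\end{equation}
The next lemma is a standard computation with Pr\"ufer variables; compare \cite{KLS}.

\begin{lemma}\label{lm:prufer}
For $x\in E_\tau$ and $k\le(1-\tau)n$, we have $\P(|\chi_k(x)|\le n^{10})\le Cn^{11}\exp(-cn^{1-2\gamma})$.
\end{lemma}

\begin{proof}
Let $u$ solve the recurrence with $u(k)=0$ and $u(k+1)=1$, so that $\chi_k(x)=u(n+1)$. Write $x=2\cos\phi$ and $R_le^{i\vartheta_l}=e^{i\phi}u(l)-u(l-1)$. Then $R_{k+1}=1$. With $s_l=b_l/\sin\phi$, the recurrence becomes
$$R_{l+1}e^{i\vartheta_{l+1}}=e^{i\phi}R_l\bigl(e^{i\vartheta_l}-s_l\sin\vartheta_l\bigr).$$
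Hence, for large $l$, we have $\vartheta_{l+1}=\vartheta_l+\phi+O(l^{-\gamma})$ modulo $2\pi$, and
$$\frac{R_l}{R_{l+1}}=1+\frac{s_l}2\sin2\vartheta_l-s_l^2\Bigl(\frac1{16}-\frac14\cos2\vartheta_l+\frac3{16}\cos4\vartheta_l\Bigr)+O(l^{-3\gamma}).$$
The variable $s_l$ is centered and independent of $R_l$ and $\vartheta_l$. Multiply $B$ consecutive ratios, with $B$ fixed, and condition successively. Given the $\omega_i$ with $i<l$, the expectation of $R_l/R_{l+B}$ is
$$1-\frac{l^{-2\gamma}}{3\sin^2\phi}\sum_{m=0}^{B-1}\Bigl(\frac1{16}-\frac14\cos2(\vartheta_l+m\phi)+\frac3{16}\cos4(\vartheta_l+m\phi)\Bigr)+O_B(l^{-3\gamma}).$$
For $x\in E_\tau$, both $\sin\phi$ and $\sin2\phi$ are bounded away from $0$, so the sums of cosines are bounded independently of $B$. For a large fixed $B$ and all large $l$, the expectation is therefore at most $1-cl^{-2\gamma}$. Each single ratio $R_l/R_{l+1}$ is bounded, which takes care of the boundedly many remaining steps. Thus
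$$\E R_n^{-1}\le C\exp(-cn^{1-2\gamma}).$$

Finally, $\chi_k(x)=(x-b_n)u(n)-u(n-1)$. If $|u(n)|<R_n/10$, then $|\chi_k(x)|\ge R_n/2$. Otherwise we use that $b_n$ has density $O(n^\gamma)$. In both cases, the conditional probability of $|\chi_k(x)|\le n^{10}$ given the earlier variables is at most $Cn^{11}/R_n$.
\end{proof}

We use spectral averaging; see \cite[(2.2)]{CGK}. For a Borel set $S$, the average over $b_k$ of $\sum_jv_j(k)^2\mathbf 1_S(x_j)$ is at most $|S|$ times the supremum of the density of $b_k$. The polynomial $\chi_k$ does not depend on $b_k$. So \eqref{eq:back} gives, for $k\le(1-\tau)n$,
$$\E\sum_{j:\,x_j\in E_\tau,\ |y_j|>n^{-10}}v_j(k)^2\le Cn^\gamma\int_{E_\tau}\P\bigl(|\chi_k(x)|\le n^{10}\bigr)\,dx .$$
Sum over these $k$, and apply Lemma \ref{lm:prufer} and the Borel--Cantelli lemma. Almost surely, for large $n$, we have $|y_j|\le n^{-10}$ whenever $x_j\in E_\tau$ and at least half of the squared norm of $v_j$ lies on $[0,(1-\tau)n]$. Since $\nu$ is the arcsine law, these two conditions exclude only $O(\sqrt\tau\,n)$ nodes.

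By \eqref{eq:minami} with $B=O(n^\gamma)$, the probability that two nodes are within $n^{-5}$ of each other is $O(n^{-2})$. Almost surely this does not happen for large $n$. Hence, for any fixed $\ep$ and all large $n$, all but $O(\sqrt\tau\,n)$ nodes satisfy \eqref{eq:simple} with $\eta=n^{-5}$. Apply Theorem \ref{thm:isolated} and let $\tau\to0$. \qed

\section{Proof of Theorem \ref{thm:amo}}\label{sec:amo}

Let $\Sigma$ be the spectrum of the two-sided almost Mathieu operator, which is the support of $\nu$. Bourgain and Jitomirskaya \cite{BJ} proved that $L=\max(0,\log\lambda)$ on $\Sigma$.

\subsection{Subcritical coupling}
Let $\lambda<1$. Avila and Damanik \cite{AD} proved that $\nu$ has a density $\varrho$. Since $L=0$ on $\Sigma$, Kotani's theorem shows that $\Sigma$ is an essential support of the absolutely continuous spectrum. Avila, Last and Simon \cite[Theorems 4 and 5]{ALS} proved that $w(x)K_n(x,x)/n\to\varrho(x)$ for almost every $\theta$ and almost every $x$ in this support. Part (a) follows from Lemma \ref{lm:ac}.

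\subsection{The discriminant}
From now on $\lambda>1$, so that $I(\nu)=\int L\,d\nu=\log\lambda$. Put $N=n+1$ and $\zeta=e^{2\pi i\theta}$. The entries of $\zeta J_n$ are polynomials in $\zeta$, and at $\zeta=0$ this matrix is diagonal with entries $\lambda e^{-2\pi ik\alpha}$. The discriminant $\mathcal D(\zeta)$ of its characteristic polynomial is a polynomial in $\zeta$, and $\log|\mathcal D(\zeta)|=n^2I_n$ on the unit circle. By subharmonicity,
\begin{equation}\label{eq:herman}
n^2\int_0^1I_n\,d\theta\ge\log|\mathcal D(0)|=N(N-1)\log\lambda+2\sum_{m=1}^{N-1}\sum_{h=1}^m\log|2\sin\pi h\alpha| .
\end{equation}

\begin{lemma}\label{lm:sines}
The double sum in \eqref{eq:herman} is at least $-o(N^2)$ along the sequence $N=q_k$. If $\beta(\alpha)=0$, this holds along all $N$.
\end{lemma}

\begin{proof}
Let $\|t\|$ be the distance from $t$ to $\Z$. For $0<\rho<1$,
$$\log|2\sin\pi t|\ge\log\max(|2\sin\pi t|,\rho)-\log^+(\rho/\|t\|).$$
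The first function on the right is continuous and has nonnegative mean. By equidistribution, it contributes at least $-o(N^2)$.

For the second, let $q_k\le N<q_{k+1}$ and $d=\min_{1\le h<N}\|h\alpha\|$. Split the range $1\le h<N$ into at most $2N/q_k$ blocks of at most $q_k$ consecutive integers. Within a block, the points $h\alpha$ are $1/(2q_k)$-separated modulo $1$. Treating separately the nearest point on each side of $0$, we see that a block contributes at most
$$2\log(1/d)+2\sum_{i\ge1}\log^+(2\rho q_k/i)\le2\log(1/d)+4\rho q_k .$$
Hence
$$\sum_{h=1}^{N-1}\log^+\frac\rho{\|h\alpha\|}\le8\rho N+4N\,\frac{\log(1/d)}{q_k}.$$
We always have $d\ge1/(2q_{k+1})$, and $d\ge1/(2q_k)$ if $N=q_k$. So the last term is $o(N)$ in both cases of the lemma. Let $\rho\to0$.
\end{proof}

Combine \eqref{eq:herman} and Lemma \ref{lm:sines} with Lemma \ref{lm:mean} and Theorem \ref{thm:signs}. This proves part (b). It also proves that $1$ is a limit point of $\E N_n/n$ for every $\lambda>1$, every irrational $\alpha$ and almost every $\theta$.

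\subsection{Periodic recurrence coefficients}
It remains to find the limit point $1/\sqrt3$ in part (c). We need sine intervals for periodic sequences, uniformly in the period. Let $a_k=1$, let $(b_k)$ have period $q$, and let $T(z)$ be the transfer matrix over one period. We recall from \cite[Chapter 5]{Simon} that $\tr T$ is a polynomial of degree $q$ whose critical values are real and have modulus at least $2$. The preimage of $[-2,2]$ is real, and it is the spectrum of the two-sided periodic operator.

\begin{lemma}\label{lm:periodic}
Let $0<\delta<1$ and $n+1=mq$, where $m\ge m_0(\delta)$. Then there are at least $(1-\delta)(n+1)$ disjoint $\delta$-sine intervals. For each of them, every point $z=x+su$ with $|u|\le1/\delta$ lies within $O(1/m)$ of the spectrum, and $\tr T(z)=2\cos\vartheta$ for some $\vartheta$ within $O(1/m)$ of $[\delta,\pi-\delta]$. The constants depend only on $\delta$ and $\sup|b_k|$.
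\end{lemma}

\begin{proof}
The function $2\cos\vartheta$ maps the strip $0<\operatorname{Re}\vartheta<\pi$ conformally onto a domain that contains no critical value of $\tr T$. So there are $q$ univalent functions $z=Z(\vartheta)$ on the strip, with disjoint images, such that $\tr T(Z(\vartheta))=2\cos\vartheta$. Each is real exactly when $\vartheta$ is real. Fix one of them.

Let $u^\pm$ be the solutions of the recurrence at $Z(\vartheta)$ with $u^\pm(k+q)=e^{\pm i\vartheta}u^\pm(k)$, and put $W^\pm(\vartheta)=u^\pm(0)/u^\pm(-1)$. These ratios are never real or infinite. For real $\vartheta$, this holds because a real matrix has no real eigenvector with a non-real eigenvalue. For non-real $\vartheta$, it follows from Green's identity, since $Z(\vartheta)$ is not real and $u^\pm$ is square summable at one end. So $W^+$ maps the strip holomorphically into the upper or the lower half-plane, and $W^-(\vartheta)=\overline{W^+(\bar\vartheta)}$. With the normalization $u^\pm(-1)=1$ we have $p_k=(u^+(k)-u^-(k))/(W^+-W^-)$. Thus
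$$p_n=\frac{e^{im\vartheta}-e^{-im\vartheta}}{W^+-W^-},\qquad p_{n+1}=\frac{e^{im\vartheta}W^+-e^{-im\vartheta}W^-}{W^+-W^-}.$$

Fix $\vartheta_0\in[\delta,\pi-\delta]$, write $W^+(\vartheta_0)=A_0+iB_0$, and let $\vartheta=\vartheta_0+\pi u/m$ with $u$ complex and bounded. The Schwarz--Pick lemma and the Koebe distortion theorem give, with constants independent of $q$,
$$W^\pm(\vartheta)=A_0\pm iB_0+O(|B_0|/m),\qquad Z'(\vartheta)=Z'(\vartheta_0)\bigl(1+O(1/m)\bigr).$$
Therefore $B_0p_n=\sin m\vartheta+O(1/m)$ and $p_{n+1}-A_0p_n=\cos m\vartheta+O(1/m)$. Let $\vartheta'=\vartheta_0+\pi u'/m$. The Christoffel--Darboux formula yields
$$K_n\bigl(Z(\vartheta),Z(\vartheta')\bigr)=-\frac m{B_0Z'(\vartheta_0)}\bigl(\sinc(u-u')+O(1/m)\bigr).$$
This follows directly for $|u-u'|\ge1$, and then for all bounded $u,u'$ by the maximum principle. Put $x=Z(\vartheta_0)$ and $s=Z(\vartheta_0+\pi/m)-x$. Then $Z(\vartheta)=x+s(u+O(1/m))$. By Rouch\'e's theorem, each point $x+su$ with $|u|\le1/\delta$ equals $Z(\vartheta_0+\pi\tilde u/m)$ for some $\tilde u=u+O(1/m)$. This proves (S1).

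For real $\vartheta$ and $0\le r<q$, we have $p_{r+lq}=C_r\cos(l\vartheta+\phi_r)$ with $C_r$ and $\phi_r$ independent of $l$. Hence
$$\sum_{l=0}^{m-1}p_{r+lq}^2\ge\frac{C_r^2}2\Bigl(m-\frac1{\sin\vartheta}\Bigr).$$
So $p_k(z)^2\le3K_n(z,z)/m$ for large $m$, which gives (S2).

Taking all $\vartheta_0\in\frac\pi m\Z\cap[\delta,\pi-\delta]$ and all $q$ branches gives the required number of disjoint intervals. Finally, $Z$ is bounded on $(0,\pi)$, so Koebe's theorem gives $Z'(\vartheta_0)=O(1)$. Thus $s=O(1/m)$.
\end{proof}

\subsection{Liouville frequencies}
Let $\log\lambda<\beta(\alpha)$, and choose $\ep>0$ with $\log\lambda+2\ep<\beta(\alpha)$. There are infinitely many convergents $\tilde\alpha$ of $\alpha$, with denominators $q$, such that $|\alpha-\tilde\alpha|\le e^{-(\log\lambda+2\ep)q}$. Fix any $\theta$ and take $n+1=q^2$. Mark with a tilde the objects attached to the $q$-periodic sequence $\tilde b_k=2\lambda\cos2\pi(\theta+k\tilde\alpha)$. Then
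\begin{equation}\label{eq:close}
\max_{k\le n}|b_k-\tilde b_k|\le4\pi\lambda q^2e^{-(\log\lambda+2\ep)q}.
\end{equation}
Apply Lemma \ref{lm:periodic} with $m=q$, and let $z=x+su$ be one of the points described there. The spectrum is continuous in the frequency \cite{AMS}, so $\dist(z,\Sigma)=o(1)$ uniformly.

We first bound the transfer matrices at $z$. By Furman's theorem \cite{Furman}, each point of $\Sigma$ has an $\ell$ such that all $\ell$-step transfer matrices at that point, with frequency $\alpha$ and any phase, have norm less than $e^{(\log\lambda+\ep)\ell}$. This inequality persists for nearby complex points and nearby frequencies. By compactness of $\Sigma$, for large $q$ every periodic transfer matrix at $z$ over at most $q$ steps has norm $O(e^{(\log\lambda+\ep)q})$.

A periodic transfer matrix over at most $q^2$ steps has the form $T_rT^l$, where $T$ covers one period, $T_r$ covers its first $r<q$ steps, and $l\le q$. By the Cayley--Hamilton theorem,
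$$T_rT^l=\frac{\sin(l+1)\vartheta}{\sin\vartheta}\,T_r-\frac{\sin l\vartheta}{\sin\vartheta}\,T_rT^{-1}.$$
The two quotients are bounded, by Lemma \ref{lm:periodic}. The matrix $T_rT^{-1}$ is the inverse of a transfer matrix over $q-r$ steps, and the two have the same norm. So the bound $O(e^{(\log\lambda+\ep)q})$ holds over any stretch of at most $q^2$ steps.

Variation of constants gives $\bp(z)=\tilde\bp(z)+\tilde V\bigl((\tilde b-b)\bp(z)\bigr)$. The nonzero entries of the triangular matrix $\tilde V$ are entries of the transfer matrices just estimated, so $\|\tilde V\|=O(q^2e^{(\log\lambda+\ep)q})$. By \eqref{eq:close} and (S1),
$$\|\bp(z)-\tilde\bp(z)\|=O(q^4e^{-\ep q})\,\|\tilde\bp(z)\|=o(1)\,\tilde K_n(x,x)^{1/2}.$$
Hence, for large $q$, each of the $\delta$-sine intervals of the periodic sequence is a $2\delta$-sine interval of the almost Mathieu sequence. Lemma \ref{lm:sine} gives $\E N_n/n\to1/\sqrt3$ along the degrees $n=q^2-1$. This completes the proof of part (c). \qed

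\end{document}
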